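\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Asymptotic exactness of the random-phase approximation for collective excitations in a trapped Bose-Fermi mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the random-phase approximation (RPA) gives the exact strength distributions of a harmonically trapped Bose-Fermi mixture at zero temperature, in a limit of large particle numbers, large fermion-to-boson mass ratio and vanishing interaction range. The limit is the RPA with contact forces built on the coupled Gross-Pitaevskii and Thomas-Fermi equations. There is no basis truncation and no expansion in the coupling. Repulsive ground states are treated directly, and metastable states by means of a wall that excludes collapse. Dynamical structure factors and the response to an impulse converge as well. We also show that no multipole $L\ge1$ is unstable below an explicit buoyancy threshold, and we bound the softening of the out-of-phase dipole oscillation.
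\end{abstract}
\maketitle

\section{Introduction}

The frequencies and widths of collective oscillations are among the best measured properties of trapped gases. In the collisionless regime they are usually interpreted with the random-phase approximation (RPA), which builds the excitations from single particle-hole pairs. The RPA conserves certain sum rules \cite{sum}. It discards the coupling to more complicated configurations, however, and it does not tell us how much strength is misplaced as a result.

For Bose-Fermi mixtures, mean-field theory has been applied to demixing and collapse \cite{static}. Collective modes have been studied with sum rules \cite{MSY}, with the RPA \cite{Sogo,RPA} and with coupled Gross-Pitaevskii and Vlasov equations \cite{Maruyama}, and they have been measured \cite{FB,exp}. Sogo, Miyakawa, Suzuki and Yabu \cite{Sogo} diagonalized a truncated RPA matrix on the Gross-Pitaevskii--Thomas-Fermi (GP-TF) ground state and obtained the strengths for $L=0,1,2,3$. Their comparison with sum rules tests the truncation, but not the RPA itself. They also found that repulsion softens the out-of-phase dipole strength, and left open whether this announces an instability.

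Rigorous results are available for the excitations of trapped bosons \cite{GS} and for the RPA of fermions on a torus \cite{torus}. For mixtures, C\'ardenas, Miller and Pavlovi\'c \cite{CMP} derived coupled Vlasov and Hartree equations for the motion of factorized initial states, with a fixed regular potential and with neither a trap nor a boson-boson force. Their leading-order control of the densities does not determine the spectrum above the interacting ground state. With Mitrouskas \cite{CMMP} they obtained the low-lying spectrum on a torus when the fermions are fast and only mediate a static force. We know of no published derivation of the coupled RPA strengths of a trapped mixture from the many-body Hamiltonian.

In the present paper we give such a derivation, in the scaling introduced in Ref.~\cite{CMP}. There are three aims. The first is to show that the whole exact strength distribution, and not only a few of its moments, converges to that of the RPA. The second is to reach the contact forces used in practice, by letting the range shrink as a power of the particle number. The third is to settle the question of the dipole instability within the resulting theory.

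Section~\ref{sec:form} defines the model and states the results. Section~\ref{sec:calc} contains the proofs. It treats the ground state, the energy weighted moments, the multipole strengths and the time evolution, in this order. Section~\ref{sec:sum} summarizes the results and their limitations.

\section{Formulation}
\label{sec:form}

We set $\hbar$, the boson mass and the common trap frequency equal to one, and fix couplings $g>0$, $h\in\mathbb R$ and positive integers $N_b,N_f$. For each integer $M$ we consider $M^4N_b$ bosons at $y_i$ and $M^3N_f$ polarized fermions of mass $M$ at $x_j$, with
\begin{align}
H={}&\frac12\sum_i(-\nabla_i^2+y_i^2)+\frac12\sum_j\Big(-\frac{\nabla_j^2}{M}+Mx_j^2\Big)\nonumber\\
&+\frac{g}{2M^4}\sum_{i,i'}w(y_i-y_{i'})+\frac{h}{M^3}\sum_{i,j}w(y_i-x_j)+\kappa M^4\mathcal D^2 .
\label{H}
\end{align}
Here $w$ is the normalized Gaussian of range $\ell$, with Fourier transform $e^{-\ell^2k^2/2}$. The last term is explained below. For $M=1$, $\kappa=0$ and $\ell\to0$, Eq.~(\ref{H}) is formally the Hamiltonian of Ref.~\cite{Sogo}, up to a constant. As $M$ grows the scattering lengths tend to zero, while the sizes and frequencies of the two clouds and their influence on each other stay of order one.

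To a pair $a=(a_b,a_f)$ of phase-space functions we assign the Weyl-ordered operator
\begin{equation}
\hat a=M^{-4}\sum_i a_b(y_i,-i\nabla_i)+M^{-3}\sum_j a_f(x_j,-i\nabla_j/M).
\end{equation}
The densities $\hat\rho_b,\hat\rho_f$ are normalized in the same way. A probe is a pair $F=(F_b,F_f)$ of real functions of position. If $\Psi$ is a normalized ground state, its energy weighted strength distribution is
\begin{equation}
dS_M(\Omega)=2M^4\sum_n\Omega_n|\langle n|\hat F|\Psi\rangle|^2\,\delta(\Omega-\Omega_n)\,d\Omega ,
\end{equation}
where the sum runs over all exact eigenstates, with excitation energies $\Omega_n$.

The mean-field theory does not depend on $M$. Put $T=(p^2+r^2)/2$, $(f,f')_\ell=\int f\,(w*f')$ and $A=\frac3{10}(6\pi^2)^{2/3}$. The GP-TF functional is
\begin{equation}
E_\ell[\phi,\rho]=\langle\phi,T\phi\rangle+\int\Big(A\rho^{5/3}+\frac{r^2}{2}\rho\Big)+\frac g2(\phi^2,\phi^2)_\ell+h(\phi^2,\rho)_\ell ,
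\end{equation}
with $\phi,\rho\ge0$, $\int\phi^2=N_b$ and $\int\rho=N_f$. By a \emph{solution} we mean such a pair, with $\phi>0$ in the domain of $T$, satisfying
\begin{equation}
\begin{aligned}
K\phi&=0,&\quad K&=T+w*(g\phi^2+h\rho)-\mu_b,\\
\rho&=P'(\tau),&\quad \tau&=\epsilon_F-r^2/2-h\,w*\phi^2 .
\end{aligned}
\label{GPTF}
\end{equation}
Here $P(\tau)=(2\tau)_+^{5/2}/30\pi^2$ is the Fermi pressure, and $\nu=P''(\tau)$ is the local density of states. Unless a subscript $\ell$ is shown or smearing is mentioned, mean-field quantities refer to the contact case $\ell=0$, where $w=\delta$.

We next write down the RPA, with the fermionic particle-hole amplitudes in their semiclassical form. A small displacement is a pair $X=(\psi,s)$.
\begin{itemize}
\item The change $\psi$ of the condensate lies in the form domain $\mathcal Q$ of $T$. It obeys $\mathrm{Re}\langle\phi,\psi\rangle=0$ and is taken modulo the phase change $i\phi$.
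\item The real function $s(x,p)$ is the shift in energy of the Fermi surface. It is square integrable for $d\sigma=\delta(p^2/2-\tau)\,d^3x\,d^3p/(2\pi)^3$ and obeys $\int s\,d\sigma=0$.
\end{itemize}
With $\langle s\rangle_p$ the average over the direction of $p$, the changes of the densities and potentials are
\begin{equation}
\begin{aligned}
\delta\rho_b&=2\phi\,\mathrm{Re}\,\psi,&\quad \delta U_b&=w*(g\,\delta\rho_b+h\,\delta\rho_f),\\
\delta\rho_f&=\nu\langle s\rangle_p,&\quad \delta U_f&=h\,w*\delta\rho_b .
\end{aligned}
\end{equation}
The RPA equations $\dot X=\mathcal LX$ read
\begin{equation}
\dot\psi=-i(K\psi+\phi\,\delta U_b),\qquad \dot s=-D(s+\delta U_f),
\label{RPA}
\end{equation}
where $D=p\cdot\nabla_x+\nabla\tau\cdot\nabla_p$. They conserve the symmetric form
\begin{equation}
q(X,X')=2\,\mathrm{Re}\langle\psi,K\psi'+\phi\,\delta U_b'\rangle+\int s\,(s'+\delta U_f')\,d\sigma .
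\label{q}
\end{equation}
We call a solution \emph{stable} if $q(X,X)>0$ for all $X\ne0$. An impulse generated by $\hat a$ produces the displacement
\begin{equation}
X_a=(-ia_b\phi,\,-Da_f).
\end{equation}
The RPA strength $S$ is the positive measure on $\Omega\ge0$ defined by
\begin{equation}
\int\cos\Omega t\;dS(\Omega)=q(X_F,e^{t\mathcal L}X_F).
\end{equation}

For $h<0$ the functional $E_0$ is unbounded below, and the cloud is at best metastable. The last term of Eq.~(\ref{H}) is a wall that defines such a state. A stable solution continues to a solution $(\phi_\ell,\rho_\ell)$ for small $\ell$, as shown below, and we set
\begin{equation}
\mathcal D=(\hat\rho_f-\rho_\ell,\hat\rho_f-\rho_\ell)_\ell .
\end{equation}
The wall is of fourth order in the density fluctuation, so it changes neither Eq.~(\ref{GPTF}) nor Eq.~(\ref{RPA}).

\medskip\noindent\textbf{Result 1.} \emph{There is an absolute constant $\beta>0$ with the following property. Let $(\phi,\rho)$ be a stable spherical solution, and suppose that either}

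(a) \emph{$h\ge0$, the solution is the only minimizer of $E_0$, and $\kappa=0$; or}

(b) \emph{$h$ has either sign, and $\kappa$ is fixed and sufficiently large.}

\noindent\emph{Let $M\to\infty$ and $\ell\to0$ with $\ell\ge M^{-\beta}$. Then, for any choice of ground states, any smooth probe $F$ with bounded second derivatives and any bounded continuous $f$,}
\begin{equation}
\int f(\Omega)\,dS_M(\Omega)\longrightarrow\int f(\Omega)\,dS(\Omega).
\label{main}
\end{equation}

The admissible probes include $r^2$, $rY_{10}$, $r^2Y_{20}$ and $j_L(kr)Y_{L0}$ for every $L$, with arbitrary weights for the two species. For $L\ge3$ they include $r^LY_{L0}$ cut off at any fixed radius.

The hypotheses can be checked with the next statement. For $h\ge0$ let $\nu_0=\sqrt{2\epsilon_F}/2\pi^2$ and $\gamma=h\nu_0$. For $h<0$ let $\gamma=0$.

\medskip\noindent\textbf{Result 2.} (i) \emph{A solution with $h\ge0$ and $h^2\nu_0\le g$ is stable and is the only minimizer of $E_0$.}

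(ii) \emph{Every solution with $\gamma<1$ is spherical, and $q$ is positive definite in every channel $L\ge1$. For the out-of-phase dipole probe $F=(-z,z)$,}
\begin{equation}
\frac{\int\Omega^{-2}dS}{\int dS}\le1+\frac{4N_b}{N_b+N_f}\,\frac{\gamma}{1-\gamma}.
\label{dipole}
\end{equation}

\section{Calculation}
\label{sec:calc}

\subsection{Procedure and preliminaries}
\label{sec:pre}

We compare exact and RPA double commutators for a large family of one-body operators. This is in the spirit of the equations-of-motion method \cite{Rowe}, and the last step adapts Trotter's approximation argument \cite{Trotter}. Only equal-time estimates are needed, so the singularity of the force costs only powers of $1/\ell$.

We call a quantity \emph{tame} if it is bounded by $C\ell^{-c}$, and \emph{small} if it is bounded by $CM^{-c'}\ell^{-c}$. The exponents $c,c'>0$ are absolute. The constant $C$ may depend on the solution, on $\kappa$ and on fixed test functions. Only finitely many exponents occur, and we choose $\beta$ so that every small quantity tends to zero.

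\subsubsection{Smeared mean field}

Eliminate $\rho$ from Eq.~(\ref{GPTF}) and add the two normalizations. This defines a map of $(\phi,\mu_b,\epsilon_F)$ from $\mathrm{Dom}\,T\times\mathbb R^2$ to $L^2\times\mathbb R^2$. The function $P''$ is H\"older continuous, and $\mathrm{Dom}\,T$ is compactly embedded in the continuous functions vanishing at infinity. Hence the map is $C^1$, and its derivative is continuous in $\ell\ge0$ and Fredholm of index zero.

An element $(u,\delta\mu_b,\delta\epsilon_F)$ of the kernel at $\ell=0$ gives a displacement $X=(u,\delta\epsilon_F-2h\phi u)$ with $q(X,X)=0$. By stability it vanishes. The implicit function theorem then yields a locally unique, and therefore spherical, solution $(\phi_\ell,\rho_\ell)$. We call its energy $e_\ell$.

Since $K_\ell-K\to0$ in norm, $\phi_\ell$ is the positive ground state of $K_\ell$, with a gap uniform in $\ell$. The comparison principle gives uniform Gaussian decay. As $P'\in C^{1,1/2}$, Schauder estimates bound $\phi_\ell$ in $C^{3,1/2}$. Thus
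\begin{equation}
\phi_\ell\to\phi\ \text{ in $C^3$ and in $\mathcal Q$},\qquad \rho_\ell\to\rho\ \text{ in $C^1$}.
\label{conv}
\end{equation}

\subsubsection{RPA generator}

The flow of $D$ preserves $\sigma$, so $D$ is skew-adjoint. Let $\mathcal X$ consist of the displacements with $s$ in the closure of the range of $D$. The interaction terms in $q$ are compact. Stability therefore makes $q$ a Hilbert norm $\|\cdot\|_q$ on $\mathcal X$, equivalent to that of $\mathcal Q\oplus L^2(\sigma)$.

The term $h\phi\,\delta\rho_f$ in Eq.~(\ref{RPA}) is not bounded in this norm. To remove it we change variables to
\begin{equation}
\tilde\psi=\psi+Gs,\qquad Gs=hK^{-1}(\phi\,\nu\langle s\rangle_p)_\perp ,
\end{equation}
where $\perp$ is the projection orthogonal to $\phi$. Then
\begin{equation}
\dot{\tilde\psi}=-iK\tilde\psi-ig\phi\,\delta\rho_b-GDs-GD\,\delta U_f .
\end{equation}
Both $G$ and $GD$ are bounded from $L^2(\sigma)$ to $\mathcal Q$. For $GD$ this follows from $\int f\nu\langle Ds\rangle_p=-\int s\,p\cdot\nabla f\,d\sigma$. The map $\psi\mapsto D\,\delta U_f$ is bounded from $\mathcal Q$ to $L^2(\sigma)$.

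In the variables $(\tilde\psi,s)$, therefore, $\mathcal L$ is a bounded perturbation of $(-iK)\oplus(-D)$, with domain $\tilde\psi\in\mathrm{Dom}\,K^{3/2}$, $s\in\mathrm{Dom}\,D$. It generates a group. Since $q(X,\mathcal LX)=0$, it is skew-adjoint.

Fix a Schwartz function $\chi$ with $\langle\chi,\phi\rangle=1$. We call $a$ a \emph{test pair} if
\begin{itemize}
\item $a_b=i(|\zeta\rangle\langle\chi|-|\chi\rangle\langle\zeta|)$ for a Schwartz function $\zeta\perp\phi$, and
\item $a_f$ is real, smooth, compactly supported and zero near $x\times p=0$.
\end{itemize}
The vectors $X_a=(\zeta,-Da_f)$ form a core for $\mathcal L$, as we now check.

The $C^2$ functions vanishing near $x\times p=0$ are dense in $L^2(\sigma)$. They are invariant under the flow, because $\tau$ is spherical and $C^3$. Hence they are dense in $\mathrm{Dom}\,D^2$ in the graph norm, and by mollification so are the $a_f$. If $s\in\mathrm{Dom}\,D$ lies in the closure of the range, then $D(D-\eta)^{-1}s\to s$ in the graph norm as $\eta\to0$. So the $Da_f$ form a core for $D$ on that closure.

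Finally, $a_f$ vanishes near $p=0$, so $\nu\langle Da_f\rangle_p$ is $C^1$ and $GDa_f\in\mathrm{Dom}\,K^{3/2}$. For each $a_f$, the functions $\tilde\psi=\zeta-GDa_f$ are then dense in $\mathrm{Dom}\,K^{3/2}\cap\phi^\perp$.

\subsubsection{Commutators}

Let $\mathcal A$ be the class of pairs whose components have the form $a_1(x,p)+a_2(x)$. Here $a_1$ is a Schwartz function, $a_2$ is bounded with all its derivatives, and all seminorms are tame. Let $\mathcal A_1$ also allow terms $p\cdot\xi(x)$, with $\xi$ of the same kind as $a_2$.

For many-body operators put $\{Y,Z\}=iM^4[Y,Z]$. Then $\{\hat a,\hat b\}$ is the one-body operator of the pair
\begin{equation}
\{a,b\}=\big(i[a_b,b_b],\ iM[a_f,b_f]\big).
\end{equation}
We use the following standard facts of the Weyl calculus \cite{Zworski}, which hold uniformly in $M$.
\begin{itemize}
\item For $a\in\mathcal A$, the norm $\|\hat a\|$ is bounded by finitely many seminorms of $a$.
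\item $\{\mathcal A_1,\mathcal A\}\subset\mathcal A$ and $\{T,\mathcal A\}\subset\mathcal A_1$.
\item The fermionic bracket equals the Poisson bracket up to $M^{-1}$ times an element of $\mathcal A$.
\end{itemize}
The state $\Psi$ is a Schwartz function, so no domain problems arise.

We expand every product $(\cdot,\cdot)_\ell$ in the functions $\cos k\cdot x$ and $\sin k\cdot x$. All bounds grow at most polynomially in $k$. Integration against $e^{-\ell^2k^2/2}$ therefore preserves the properties of being tame or small.

\subsection{Static properties}
\label{sec:static}

Let $\Theta$ be the indicator function of the Fermi sea $p^2/2\le\tau_\ell$. The mean-field value of $\hat a$ is
\begin{equation}
\bar a=\langle\phi_\ell,a_b\phi_\ell\rangle+\int\Theta\,a_f\,\frac{d^3x\,d^3p}{(2\pi)^3}.
\end{equation}
For $a\in\mathcal A$ we call $\hat a-\bar a$ a \emph{centered factor}. This subsection proves that
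\begin{equation}
\|(\hat a-\bar a)\Psi\|\ \text{is small for every } a\in\mathcal A .
\label{conc}
\end{equation}

\subsubsection{Coercivity of the functional}

For any admissible $(\phi',\rho')$, put $\delta b=\phi'^2-\phi_\ell^2$ and $\delta\rho=\rho'-\rho_\ell$. Equation (\ref{GPTF}) gives the identity
\begin{equation}
E_\ell[\phi',\rho']-e_\ell=\langle\phi',K_\ell\phi'\rangle+B+\frac g2(\delta b,\delta b)_\ell+h(\delta b,\delta\rho)_\ell ,
\label{expand}
\end{equation}
where $B=B[\rho']=\int[A\rho'^{5/3}-\tau_\ell\rho'+P(\tau_\ell)]$. Since $P$ is the Legendre transform of $A\rho^{5/3}$, every function $f$ satisfies
\begin{equation}
B\ge\int f\,\delta\rho-\int\big[P(\tau_\ell+f)-P(\tau_\ell)-fP'(\tau_\ell)\big].
\label{Leg}
\end{equation}
Taking for $f$ a suitable multiple of $\mathrm{sgn}\,\delta\rho$ gives $B\ge C^{-1}\|\delta\rho\|_1^2$.

We claim that there is $\theta>0$ such that, for all sufficiently small $\ell$,
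\begin{equation}
E_\ell[\phi',\rho']+\kappa\,\mathcal D[\rho']^2-e_\ell\ge\theta B[\rho'] ,
\label{coer}
\end{equation}
where $\mathcal D[\rho']=(\delta\rho,\delta\rho)_\ell$. Suppose not. Then there is a violating sequence with $\theta\to0$ and $\ell\to0$, and in case (b) also $\kappa\to\infty$. We first show that $\phi'\to\phi$ in $\mathcal Q$.

In case (a) we have $B\le E_\ell+C$, so $\limsup E_\ell[\phi',\rho']\le e_0$. Along a subsequence $\phi'$ converges in $L^p$ for $2\le p<6$, and $\rho'$ converges weakly in $L^{5/3}$ without loss of mass. The interaction terms converge, and the remaining terms are lower semicontinuous. The limit is therefore the unique minimizer. Convergence of the energy gives convergence in $\mathcal Q$.

In case (b) the last two terms of Eq.~(\ref{expand}) sum to at least $-h^2\mathcal D/2g$. Thus
\begin{equation}
\langle\phi',K_\ell\phi'\rangle\le\frac{h^2\mathcal D}{2g}-\kappa\mathcal D^2\le\frac{h^4}{16g^2\kappa}\to0 .
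\end{equation}
The gap of $K_\ell$ and $\phi'\ge0$ give the same conclusion.

Now write $\phi'=\phi_\ell+d\,u_d$ with $\langle u_d,Tu_d\rangle=1$ and $d\to0$. Here $d\neq0$, since $\phi'=\phi_\ell$ cannot violate Eq.~(\ref{coer}). Along a subsequence $u_d$ converges weakly to some $u\perp\phi$, and $\delta b/d\to2\phi u$ in $L^2\cap L^{5/2}$.

Choose the constant $\lambda$ so that $s=\lambda-2h\phi u$ has $\int\nu s=0$, and apply Eq.~(\ref{Leg}) with
\begin{equation}
f=\frac{d\lambda-h\,w*\delta b}{1-\theta}.
\end{equation}
The square bracket in Eq.~(\ref{Leg}) is at most $\nu_\ell f^2/2+C|f|^{5/2}$. Outside a fixed ball it is at most $C|w*\delta b|^{5/2}$. Dividing the violated inequality by $d^2$, we find
\begin{equation}
\limsup\,\langle u_d,K_\ell u_d\rangle+2g\int\phi^2u^2-\frac12\int\nu s^2\le0 .
\end{equation}
If $u=0$, the left side equals $1$. If $u\ne0$, it is at least $q(X,X)/2>0$, with $X=(u,s)$. Both are contradictions, which proves Eq.~(\ref{coer}).

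\subsubsection{Fluctuations}

Introduce the pair $\mathsf K=(K_\ell,\,p^2/2-\tau_\ell)$ and the operator $\Delta=\hat{\mathsf K}+\int P(\tau_\ell)$. With $\delta\hat\rho_b=\hat\rho_b-\phi_\ell^2$ and $\delta\hat\rho_f=\hat\rho_f-\rho_\ell$, we have exactly
\begin{equation}
\frac{H}{M^4}=e_\ell+\Delta+\frac g2(\delta\hat\rho_b,\delta\hat\rho_b)_\ell+h(\delta\hat\rho_b,\delta\hat\rho_f)_\ell+\kappa\mathcal D^2 .
\label{split}
\end{equation}
We show that Eq.~(\ref{conc}) holds in any state in which $\langle\Delta\rangle$ has a small upper bound.

Following Ref.~\cite{FLS}, let $m$ and $m_2$ be the one- and two-fermion occupations of Gaussian coherent states of width $M^{-1/2}$. The Pauli principle puts both between $0$ and $1$. Up to a small error,
\begin{equation}
\langle\Delta\rangle=\big\langle\widehat{(K_\ell,0)}\big\rangle+\int\Big|\frac{p^2}2-\tau_\ell\Big|\,|m-\Theta|\,\frac{d^3x\,d^3p}{(2\pi)^3}.
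\label{Delta}
\end{equation}
Both terms are nonnegative, so both are small.

For the bosons, the gap of $K_\ell$ makes the depleted fraction small. The normalized one- and two-boson density matrices then differ from those of the pure condensate by a small amount in trace norm.

For the fermions, the phase-space volume of $|p^2/2-\tau_\ell|\le\eta$ is at most $C\eta$ for $\eta\le1$. Hence $\|m-\Theta\|_1$ is small. Integrating $m_2$ over one particle gives $(N_f-M^{-3})m$, so $m_2$ has small mass outside the support of $\Theta\otimes\Theta$. Its total mass is $N_f^2-O(M^{-3})$ and $m_2\le1$. It follows that $\|m_2-\Theta\otimes\Theta\|_1$ is small.

The Weyl and coherent-state quantizations of $a_f$ differ by a small amount in norm. The first two moments of $\hat a$ are therefore $\bar a$ and $\bar a^2$ up to small errors, which is Eq.~(\ref{conc}).

\subsubsection{Ground state energy}

For an upper bound, take the ground state of $\Delta$. Filling the coherent states of the Fermi sea gives an admissible one-fermion density matrix, so $\langle\Delta\rangle$ has a small upper bound in that state. By the preceding paragraphs and Eq.~(\ref{split}), the ground state energy $E$ of $H$ satisfies
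\begin{equation}
E/M^4\le e_\ell+\text{small}.
\label{upper}
\end{equation}

For a lower bound we use Neumann bracketing \cite{LS} in cubes of side $M^{-1/2}$. Let $\tilde\rho$ be $\hat\rho_f$ averaged over each cube. It is a function of the fermion positions. The lowest $n$ Neumann eigenvalues of $-\nabla^2/2$ in a unit cube sum to at least $An^{5/3}-Cn^{4/3}$. The fermionic oscillator term of $H/M^4$ is thus at least
\begin{equation}
\int\Big(A\tilde\rho^{5/3}+\frac{r^2}2\tilde\rho\Big)-CM^{-1/2}\big(B[\tilde\rho]+1\big).
\end{equation}
Replacing $\hat\rho_f$ by $\tilde\rho$ in the interaction and in the wall causes a small error, since $|\nabla w|\le C\ell^{-4}$.

At fixed fermion positions, let $\tilde\phi>0$ minimize $E_\ell[\,\cdot\,,\tilde\rho]$. We complete the square as in Ref.~\cite{GS} and drop the nonnegative term $\frac g2(\hat\rho_b-\tilde\phi^2,\hat\rho_b-\tilde\phi^2)_\ell$. What remains for the bosons is a one-body operator with ground state $\tilde\phi$. Its lowest energy completes $E_\ell[\tilde\phi,\tilde\rho]$, and Eq.~(\ref{coer}) gives
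\begin{equation}
H/M^4\ge e_\ell+\frac\theta2B[\tilde\rho]-\text{small}.
\end{equation}

Together with Eq.~(\ref{upper}), this shows that $\|\tilde\rho-\rho_\ell\|_1^2$ has small expectation in $\Psi$. So does the term $h(\delta\hat\rho_b,\delta\hat\rho_f)_\ell$, because $\delta\hat\rho_b$ has bounded mass. The other two interaction terms in Eq.~(\ref{split}) are nonnegative. Hence $\langle\Delta\rangle$ has a small upper bound in $\Psi$, and Eq.~(\ref{conc}) follows.

The kinetic part of $H/M^4$ is also bounded in expectation, by Eq.~(\ref{Delta}). Therefore $\|\hat a\Psi\|$ is tame for $a\in\mathcal A_1$.

\subsection{Energy weighted moments}

For a Hermitian operator $Y$, put $\dot Y=i[H,Y]$ and
\begin{equation}
JY=\sqrt2\,M^2(H-E)^{1/2}\,Y\Psi .
\end{equation}
Then $S_M$ is the spectral measure of $H-E$ in the vector $J\hat F$. Moreover,
\begin{equation}
J\dot Y=i(H-E)JY,\qquad \mathrm{Re}\langle JY,JZ\rangle=\langle\{\dot Z,Y\}\rangle .
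\label{J}
\end{equation}
Thus $\|JY\|^2$ and $\|J\dot Y\|^2$ are, up to normalization, the moments $m_1$ and $m_3$ of the strength of $Y$.

We need one rule. Consider a product of a fixed number of one-body operators from $\mathcal A$, with at most one further factor from $\mathcal A_1$. \emph{If it contains a centered factor, its expectation in $\Psi$ is small.} Indeed, exchanging two factors produces a term with an explicit $M^{-4}$ and a tame expectation. We may therefore move the centered factor to the right and the factor from $\mathcal A_1$ to the left. The Schwarz inequality and Eq.~(\ref{conc}) then apply.

Let $a\in\mathcal A$, and commute $\hat a$ with Eq.~(\ref{split}). The quadratic terms give products of a centered factor with a one-body operator $\{\hat f,\hat a\}$, where $f$ is a sine or a cosine. We split the latter into its mean-field value and a centered factor. The wall gives products with three centered factors. Altogether
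\begin{equation}
i[H,\hat a]=\widehat{a'}+R_a+\text{const},
\label{eom}
\end{equation}
where $a'\in\mathcal A_1$. The operator $R_a$ is a superposition of products of factors from $\mathcal A$, each product containing at least two centered factors.

To identify $a'$, write $X_a=(\psi,s)$ in the smeared mean field. Integration by parts over the Fermi sea gives
\begin{equation}
\overline{\{a,b\}}=2\,\mathrm{Re}\langle b_b\phi_\ell,\psi\rangle+\int b_f\,s\,d\sigma_\ell+\text{small}.
\label{pair}
\end{equation}
In particular, the mean-field value of $\{f,a\}$ is $-\int f\,\delta\rho[X_a]$ for a function $f$ of position, up to a small error. Up to $M^{-1}$ times an element of $\mathcal A$, we obtain
\begin{equation}
a'=\big(i[K_\ell,a_b]-\delta U_b,\ D_\ell a_f-\delta U_f\big),
\label{aprime}
\end{equation}
with the potentials evaluated on $X_a$. Using $K_\ell\phi_\ell=0$ and Eq.~(\ref{RPA}), this expression gives
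\begin{equation}
X_{a'}=-\mathcal L_\ell X_a .
\label{inter}
\end{equation}

Two estimates follow. For $a,b\in\mathcal A$, Eqs.~(\ref{J}) and (\ref{eom}) give
\begin{equation}
\mathrm{Re}\langle J\hat b,J\hat a\rangle=\big\langle\{\widehat{a'},\hat b\}\big\rangle+\big\langle\{R_a,\hat b\}\big\rangle .
\end{equation}
The bracket removes only one factor from each product in $R_a$. A centered factor survives, so the second term is small. In the first term $\{a',b\}\in\mathcal A$, and we may take its mean-field value. Inserting Eq.~(\ref{inter}) in Eq.~(\ref{pair}) reproduces Eq.~(\ref{q}). Hence
\begin{equation}
\mathrm{Re}\langle J\hat b,J\hat a\rangle=q_\ell(X_b,X_a)+\text{small}.
\label{m1}
\end{equation}

Next consider $\|JR_a\|^2=\langle\{\dot R_a,R_a\}\rangle$. By the Leibniz rule and Eq.~(\ref{eom}), each product in $\dot R_a$ has at most one factor outside $\mathcal A$, and that factor is in $\mathcal A_1$. The outer bracket again leaves a centered factor of $R_a$ untouched. By the rule,
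\begin{equation}
\|JR_a\|\ \text{is small}.
\label{m3}
\end{equation}
This is the estimate that controls the terms neglected in the RPA.

\subsection{Distribution of multipole strengths}

\subsubsection{General probe}

We now prove Result 1. Suppose first that $F$ has compact support. Fix $\eta>0$ and a test pair $a$. Then $a'\in\mathcal A$, and so $b=F-\eta a-a'$ is in $\mathcal A$. By Eqs.~(\ref{J}) and (\ref{eom}),
\begin{equation}
J\hat F-\big[\eta+i(H-E)\big]J\hat a=J\hat b-JR_a .
\label{resid}
\end{equation}

We let $\ell\to0$ in $X_b$, using Eqs.~(\ref{conv}) and (\ref{aprime}). The potentials generated by $X_a$ converge in $C^1$. For the fermionic density this uses that $a_f$ vanishes near $p=0$. The bosonic component of $X_b$ therefore converges in $\mathcal Q$. The fermionic component contains at most two derivatives of $\tau_\ell$, and converges locally uniformly. The measures $\sigma_\ell$ converge on continuous functions.

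By Eqs.~(\ref{inter}), (\ref{m1}) and (\ref{m3}), the norm of Eq.~(\ref{resid}) thus tends to
\begin{equation}
\delta=\|X_F-(\eta-\mathcal L)X_a\|_q .
\end{equation}
In the same way, $\mathrm{Re}\langle J\hat F,J\hat a\rangle\to q(X_F,X_a)$ and $\|J\hat F\|\to\|X_F\|_q$.

The resolvents $[\eta+i(H-E)]^{-1}$ and $(\eta-\mathcal L)^{-1}$ both have norm at most $1/\eta$. Apply the first to Eq.~(\ref{resid}) and pair with $J\hat F$. Apply the second to $X_F-(\eta-\mathcal L)X_a$ and pair with $X_F$. The result is
\begin{equation}
\limsup\left|\int\frac{\eta\,dS_M}{\eta^2+\Omega^2}-\int\frac{\eta\,dS}{\eta^2+\Omega^2}\right|\le\frac{2\delta}{\eta}\|X_F\|_q .
\end{equation}
The $X_a$ form a core, so $\delta$ can be made arbitrarily small. The Stieltjes transforms in $\Omega^2$ therefore converge, and so do the total masses. This is equivalent to Eq.~(\ref{main}).

For a general probe, let $F'$ be the part removed by a smooth cutoff between the radii $r_0$ and $2r_0$. The $f$-sum rule gives
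\begin{equation}
\|J\hat F'\|^2=\big\langle\widehat{|\nabla F'|^2}\big\rangle\le C\int_{r>r_0}r^2\langle\hat\rho_b+\hat\rho_f\rangle .
\end{equation}
Orthogonally to $\phi_\ell$ we have $T\le CK_\ell$. Far outside the Fermi sea we have $r^2\le C(p^2/2-\tau_\ell)$. By Eq.~(\ref{Delta}), the upper limit of the right side is at most $C\int_{r>r_0}r^2\phi^2$ for large $r_0$. A similar bound holds for $\|X_{F'}\|_q^2$. Letting $r_0\to\infty$ completes the proof.

It follows that the energy weighted strength in any frequency window converges, provided $S$ has no atom at its ends. In particular, the exact strength belonging to an isolated RPA mode concentrates at the RPA frequency. Configurations beyond one particle-hole pair leave it no width in the limit. The choice $F\propto j_L(kr)Y_{L0}$ gives the dynamical structure factors, and polarization in $F$ gives the mixed boson-fermion strengths.

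\subsubsection{Monopole and global stability}

We turn to Result 2, where $\ell=0$. Write $\psi=u+iv$. Completing the square in Eq.~(\ref{q}) gives
\begin{align}
q(X,X)&=2\langle v,Kv\rangle+2\langle u,K_+u\rangle+\int(s+2h\phi u)^2d\sigma ,\label{square}\\
K_+&=K+2(g-h^2\nu)\phi^2 .\nonumber
\end{align}
For $h\ge0$ we have $\nu\le\nu_0$. If $h^2\nu_0\le g$, then $K_+\ge K$, and the solution is stable.

For uniqueness, take $f=-h\,\delta b$ in Eq.~(\ref{Leg}). Both $\tau$ and $\tau+f$ are at most $\epsilon_F$, so the square bracket is at most $\nu_0f^2/2$. Equation (\ref{expand}) then gives $E_0[\phi',\rho']-e_0\ge\langle\phi',K\phi'\rangle$. Any minimizer therefore has $\phi'=\phi$, and then $B=0$ forces $\rho'=\rho$. This proves part (i).

Reference \cite{Sogo} uses $g=0.0472$ and $\epsilon_F=19.0$ in the present units, so that $g\nu_0=0.0147$. Part (i) then holds for $0\le h/g\le8.2$, which contains the whole repulsive range studied there. No wall is needed in this range.

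\subsubsection{Dipole and higher multipoles}

Let $\gamma<1$, and write Eq.~(\ref{GPTF}) as $-\nabla^2\phi/2=\Phi(r,\phi)$. Then
\begin{equation}
\partial_r\Phi=-r\phi\,\big[1-hP''(\epsilon_F-r^2/2-h\phi^2)\big]<0 .
\end{equation}
Also $\partial_\phi\Phi<0$ beyond some radius $r_1$, for all values $0\le\phi\le\max\phi$.

We use the method of moving planes \cite{GNN}. For $\lambda>0$, let $v_\lambda$ be the reflection of $\phi$ in the plane $z=\lambda$, minus $\phi$, on the half-space $z>\lambda$. It obeys $-\nabla^2v_\lambda/2>c_\lambda v_\lambda$, with $c_\lambda$ locally bounded and negative for $r>r_1$. A negative minimum can only lie in $r\le r_1$. In particular $v_\lambda\ge0$ for $\lambda\ge r_1$.

Suppose that, as $\lambda$ decreases, this property first fails just below some $\lambda_0>0$. The negative minima then accumulate at a point where $v_{\lambda_0}$ and its gradient vanish. This contradicts the strong maximum principle or Hopf's lemma. Hence $v_\lambda\ge0$ for all $\lambda>0$. Since the $z$ axis was arbitrary, $\phi$ is spherical and decreasing.

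Differentiating Eq.~(\ref{GPTF}) gives
\begin{equation}
K_+(-\partial_z\phi)=(1-h\nu)\,z\phi .
\label{Kohn}
\end{equation}
The factor $1-h\nu$ is the familiar buoyancy correction to the trap felt by the bosons \cite{FB}. In the $L=1$ channel, both $-\partial_z\phi$ and the right side have nonnegative radial parts. Pairing with the positive lowest radial eigenfunction shows that $K_+$ is positive definite in that channel. Its inverse there preserves positivity of radial functions.

The centrifugal term extends the positive definiteness to $L>1$. By Eq.~(\ref{square}), $q$ is positive definite for all $L\ge1$. The construction of $\mathcal L$ in Sec.~\ref{sec:pre} applies in each of these channels separately.

It remains to prove Eq.~(\ref{dipole}). For a dipole probe write $F[X]=\int(F_b\,\delta\rho_b+F_f\,\delta\rho_f)$. Define $X_*$ in the dipole part of $\mathcal X$ by $q(X_*,X)=F[X]$. Equation (\ref{RPA}) gives $F[\mathcal LX]=-q(X_F,X)$, that is, $\mathcal LX_*=X_F$. Therefore
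\begin{equation}
\int\Omega^{-2}dS\le q(X_*,X_*)\le\alpha(F)\equiv\sup_X\big\{2F[X]-q(X,X)\big\},
\end{equation}
where the supremum is over all dipole displacements.

For $F^+=(z,z)$, Eq.~(\ref{Kohn}) shows that the maximizer is the rigid shift $X=(-\partial_z\phi,-\partial_z\tau)$. Hence $\alpha(F^+)=N_b+N_f$. The mixed term of the quadratic form $\alpha$ between $F^+$ and $F^b=(z,0)$ equals $N_b$.

Next, $1-h\nu\ge1-\gamma$, and $K_+^{-1}$ preserves positivity. With Eqs.~(\ref{square}) and (\ref{Kohn}) this gives
\begin{equation}
\alpha(F^b)=2\langle z\phi,K_+^{-1}z\phi\rangle\le\frac{2\langle z\phi,-\partial_z\phi\rangle}{1-\gamma}=\frac{N_b}{1-\gamma}.
\end{equation}
The out-of-phase probe is $F^+-2F^b$, so its $\alpha$ is at most $N_b+N_f+4N_b\gamma/(1-\gamma)$. Since $\int dS=N_b+N_f$, Eq.~(\ref{dipole}) follows.

For the parameters of Ref.~\cite{Sogo}, $\gamma<1$ holds up to $h/g=67$, whereas a fermion shell already forms near $h/g=7$. In the limiting theory, then, the dipole softening is not the onset of an instability at demixing. Equation (\ref{dipole}) bounds $\sqrt{m_1/m_{-1}}$ below by $0.93$ at $h/g=5$ and by $0.89$ at $h/g=8$. Reference \cite{Sogo} quotes a slightly lower average frequency, $0.90$ at $h/g=5$. That calculation has discrete fermion shells and a truncated basis, and our bound does not apply to it.

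For attraction, Eq.~(\ref{dipole}) gives $m_1/m_{-1}\ge1$. Only the monopole channel can then be unstable. Result 1(b) thus covers every attractive solution whose monopole channel is stable.

\subsection{Time evolution}

Apply the impulse $\exp(-i\lambda M^4\hat F)$ to the exact ground state at $t=0$. The spectral decomposition gives
\begin{equation}
\frac{\partial}{\partial\lambda}\langle\hat F\rangle(t)\Big|_{\lambda=0}=-\int\frac{\sin\Omega t}{\Omega}\,dS_M(\Omega).
\end{equation}
The integrand is bounded and continuous in $\Omega$, and Lipschitz in $t$ uniformly in $\Omega$. By Result 1, the exact linear response converges to the RPA response, uniformly on every bounded time interval. Any beats and damping of the RPA signal on such an interval are therefore shared by the many-body system in the limit.

\section{Summary and Conclusion}
\label{sec:sum}

We have derived the RPA strength distributions of a trapped Bose-Fermi mixture from its many-body Hamiltonian. Energy estimates show that the one-body observables fluctuate little in the exact ground state. The first and third moments then agree with the RPA on a core of its generator, and this determines the entire distribution. The limit has contact forces and full dynamical coupling between the condensate and the Fermi surface. It holds for every stable spherical GP-TF solution, with a wall unless the solution is the unique repulsive minimizer.

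Within the limiting theory we have also located the possible instabilities. Spherical symmetry cannot be broken, and no multipole $L\ge1$ is unstable, as long as $h\nu_0<1$. For the parameters of Ref.~\cite{Sogo} this threshold lies far above the demixing scale $h^2\nu_0\simeq g$.

Result 1 is asymptotic. It gives no error bar for the equal-mass system $M=1$, and it does not describe fermionic shell effects. The exponent $\beta$ is small and has not been optimized. The range of the force tends to zero but remains larger than the interparticle distance, so hard cores are not covered. For metastable states we have determined the response in the presence of the wall, and not the lifetime without it.

\end{document}
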